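\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LG}{\Lambda^{\mathrm{Gal}}}

\title{Limit slopes of surfaces with Galois canonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the limits of $K^2/\chi$ along unbounded sequences of minimal surfaces whose canonical map is a Galois covering of degree $d\ge 4$. They fill exactly the interval $[4,8]$ for $d=4$, there are none for $d=5,7$, and $8$ is the only one for $d=8$. For $d=6$ the largest limit is $69/8$. In particular, canonical degree $6$ occurs for an unbounded sequence of surfaces of positive index.
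\end{abstract}
\maketitle

\section*{Introduction}
All varieties are complex. Let $S$ be a minimal surface of general type whose canonical map is generically finite of degree $d$ onto a surface $\Sigma$. We write $K=K_S$, $\chi=\chi(\cO_S)$ and $p_g=h^0(K)$, and we denote by $\tau=K^2-8\chi$ the index of $S$. Three classical restrictions hold:
\begin{itemize}
\item $d(p_g-2)\le d\deg\Sigma\le K^2$.
\item (Miyaoka--Yau) $K^2\le 9\chi\le 9(p_g+1)$.
\item (Beauville \cite{Be}, Xiao \cite{Xi}) $d\le 8$ when $\chi$ is large.
\end{itemize}
Call a sequence of such surfaces \emph{unbounded} if $\chi\to\infty$. Let $\Lambda_d$ be the set of limits of the \emph{slope} $K^2/\chi$ along unbounded sequences of canonical degree $d$. It is a closed subset of $[d,9]$. Let $\LG_d\subset\Lambda_d$ be the closed subset obtained by requiring $\CC(S)/\CC(\Sigma)$ to be Galois.

Mendes Lopes and Pardini \cite[\S5]{MP} asked which numbers belong to $\Lambda_d$. Beauville \cite{Be} had shown that $\Lambda_d$ is non-empty for $d=2,4,6,8$. For $d=2$, the hyperelliptic surfaces of Chen \cite{Ch} have slope larger than $8$. Recent work has concentrated on Galois canonical maps, especially of degree $4$. The quadruple coverings classified by Gallego and Purnaprajna \cite{GP} have limit slope $4$. Fallucca and Pignatelli \cite{FP} found countably many elements of $\LG_4$ between $20/3$ and $8$, and Doroth\'ee and Gallego \cite{DG} obtained countably many limit slopes between $16/3$ and $8$ from abelian canonical coverings. As far as we know, for $d\ge3$ no interval was known to lie in $\Lambda_d$, and it was not known whether a limit can exceed $8$.

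We answer the question for Galois canonical maps of every degree $d\ge4$ other than $6$.

\begin{thm}\label{main1}
We have
\[
\LG_4=[4,8],\qquad \LG_5=\LG_7=\emptyset,\qquad \LG_8=\{8\}.
\]
\end{thm}

Degree $6$ is the only one in this range for which the limit can exceed $8$, and we determine the maximum.

\begin{thm}\label{main2}
We have
\[
\left[6,\frac{15}{2}\right]\cup\left\{\frac{69}{8}\right\}\subset\LG_6\subset\left[6,\frac{69}{8}\right].
\]
\end{thm}

For several Galois groups, the upper bound follows from an inequality that makes no assumption on the canonical map.

\begin{thm}\label{main3}
Let $S$ be a minimal surface of general type with $p_g>0$. If an involution of $S$ acts trivially on $H^0(K)$, then $K^2\le 8\chi+32$.
\end{thm}

The question of \cite{MP} is not answered here in full. We do not determine all of $\LG_6$, we do not treat $d\le3$, and we do not know whether the upper bounds in Theorems \ref{main1} and \ref{main2} hold for non-Galois canonical maps.

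In \S1 we show that an unbounded sequence either carries fibrations of fixed genus or has canonical images of large degree, and we recall the modular invariants of a fibration. Theorem \ref{main3} is proved in \S2. Degrees $4$ and $8$ are treated in \S3, and degrees $5$, $6$ and $7$ in \S4. Each of the last two sections ends with the examples that make its bounds sharp.

\section{Preliminaries}
The symbols $O(1)$ and $o(\chi)$ refer to an unbounded sequence of fixed canonical degree. We omit the subscript of the sequence and pass to subsequences freely. If the canonical map is Galois with group $G$, then $G$ acts biregularly on $S$. It acts on $H^0(K)$ through a character, which we always denote by $\xi$.

We use the holomorphic Lefschetz and $G$-signature formulas \cite{AS}. We also use Smith's inequality: the total $\FF_2$-Betti number of the fixed set of an involution is at most that of the ambient space.

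For a nef and big $\mathbb{Q}$-divisor $H$ on a smooth projective surface, let $\ell(H)$ be the least $H$-degree of an irreducible curve through a very general point. Let $\varepsilon(H)$ be the Seshadri constant at such a point.

\begin{lem}\label{sesh}
The following hold.

\noindent $(1)$ $\varepsilon(H)\ge\min\{\ell(H),\sqrt{H^2/2}\}$.

\noindent $(2)$ If $H$ is integral, then $h^0(H)\le H^2/2+2H^2/\varepsilon(H)+1$.

\noindent $(3)$ An irreducible curve $F$ through a very general point with $(HF)^2<H^2$ is a fiber of a fibration. Two fibrations whose fibers satisfy $(HF+HF')^2<H^2$ coincide.
\end{lem}

\begin{proof}
(1) An irreducible curve $C$ of multiplicity $m\ge2$ at a very general point has $C^2\ge m(m-1)$ by \cite{EL}. The Hodge index theorem gives $(HC/m)^2\ge H^2/2$.

(2) Blow up a very general point, and take the Okounkov body of $H$ for a flag on the exceptional curve $E$. It has area $H^2/2$ and contains at least $h^0(H)$ lattice points \cite{LM}. Since $H-\varepsilon(H)E$ is nef, it lies in a square of side $H^2/\varepsilon(H)$. By Pick's formula, the number of lattice points in a plane convex body is at most its area plus half its perimeter plus one.

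(3) The Hodge index theorem gives $F^2=0$, so the general deformations of $F$ are disjoint and form a fibration. In the second statement it gives $FF'=0$.
\end{proof}

Put $\mu=\ell(K)$. Let $\Sigma'$ be a resolution of $\Sigma$, and from now on let $H$ be its hyperplane class.

\begin{lem}\label{dich}
Every unbounded sequence has a subsequence of one of the following types.

\noindent $(\mathrm{A})$ There is a fibration $f\colon S\to B$ of fixed genus $g$, preserved by all automorphisms of $S$.

\noindent $(\mathrm{B})$ $\mu\to\infty$ and $\deg\Sigma\ge(2-o(1))p_g$.

\noindent Type $(\mathrm{B})$ does not occur for $d\ge5$.
\end{lem}

\begin{proof}
If $\mu$ is bounded, Lemma \ref{sesh}\,(3) gives (A). Suppose that $\mu\to\infty$. A curve on $S$ whose canonical image has degree $\ell(H)$ imposes at most $\ell(H)+1$ conditions on $|K|$. Taking such curves through very general points, we obtain
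\[
9(p_g+1)\ge K^2\ge\mu\left\lfloor\frac{p_g-1}{\ell(H)+1}\right\rfloor .
\]
Hence $\ell(H)\to\infty$, and (B) follows from Lemma \ref{sesh}\,(1),\,(2). The last assertion follows from $d\deg\Sigma\le9(p_g+1)$.
\end{proof}

Riemann--Roch and Clifford's theorem on a general member of $|H|$ give $p_g\le H^2/2+\max\{1,-K_{\Sigma'}H/2\}+1$. Therefore
\begin{equation}\label{negK}
K_{\Sigma'}H\to-\infty\qquad\text{if } d\ge5 .
\end{equation}

Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\ge2$ over a curve of genus $b$. Put $K_f^2=K^2-8(g-1)(b-1)$ and $\chi_f=\chi-(g-1)(b-1)$. Its modular invariants $\kappa,\lambda,\delta$ are the degrees of the usual classes on $\overline{M}_g$ along the moduli map. They are non-negative, and $12\lambda=\kappa+\delta$. By Tan \cite{Ta} (see also \cite{LT}),
\begin{equation}\label{tan}
K_f^2=\kappa+\sum_Fc_1^2(F),\qquad \chi_f=\lambda+\sum_F\chi_F,\qquad 0\le c_1^2(F)\le8\chi_F\le 8g,
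\end{equation}
where $F$ runs over the fibers that are not semistable. In particular,
\begin{equation}\label{index}
\tau\le\kappa-8\lambda=4\lambda-\delta,\qquad \lambda\le\chi+g-1 .
\end{equation}

Consider a sequence of type (A) with Galois canonical maps. Let $f'\colon S\to B'=B/G$ be the induced map. For an irreducible representation $\rho$ of $G$, put
\[
\cE_\rho=\mathrm{Hom}_G(\rho,f'_*\omega_{S/B'}),\qquad \VV_\rho=\mathrm{Hom}_G(\rho,R^1f'_*\CC),
\]
the latter on the set of regular values. The bundle $\cE_\rho$ is nef, and the Hodge pieces of $\VV_\rho$ are $\cE_\rho$ and $\cE_{\bar\rho}^\vee$. Let $\lambda_\rho$ be the degree of the bundle corresponding to $\cE_\rho$ on a semistable reduction, divided by the degree of the base change. The canonical extension of a local system with unipotent local monodromies has degree zero. Hence
\begin{equation}\label{lam}
\lambda_\rho=\lambda_{\bar\rho}\ge0,\qquad \lambda=\sum_\rho(\dim\rho)\lambda_\rho .
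\end{equation}
By \cite[Theorem 2.6]{Ko}, $\cE_\rho$ is the upper canonical extension of the Hodge bundle. Thus
\begin{equation}\label{par}
\deg\cE_\rho=\lambda_\rho+\sum_{p\in B'}\sum_{j=1}^{\mathrm{rk}\,\cE_\rho}a_{p,j}(\rho),\qquad 0\le a_{p,j}(\rho)<1 .
\end{equation}
Here, for a suitable orientation, the numbers $e^{2\pi i a_{p,j}(\rho)}$ and $e^{-2\pi i a_{p,j}(\bar\rho)}$ together are the eigenvalues of the monodromy of $\VV_\rho$ at $p$.

\begin{lem}\label{iso}
In this situation the following hold.

\noindent $(1)$ If $\rho\ne\xi$, then $\lambda_\rho\le\deg\cE_\rho\le\mathrm{rk}\,\cE_\rho$. If moreover $\cE_\rho\neq0$, then $B'$ has genus at most one.

\noindent $(2)$ If $\xi^2\ne1$, or if $G$ acts non-trivially on $B$, then $\lambda=O(1)$.
\end{lem}

\begin{proof}
For $\rho\ne\xi$ we have $H^0(\cE_\rho\otimes K_{B'})=0$, so (1) follows from Riemann--Roch and \eqref{par}.

For (2) it remains to bound $\lambda_\xi$. If $\xi\ne\bar\xi$, use \eqref{lam}. Otherwise let $G_0\ne G$ be the kernel of the action on $B$. The pull-back of $\VV_\rho$ to $B$ is $\mathrm{Hom}_{G_0}(\rho,R^1f_*\CC)$, so $\lambda_\rho$ depends only on $\rho|_{G_0}$. The solvable group $G/G_0$ has a non-trivial character $\theta$, and $\lambda_\xi=\lambda_{\xi\theta}$ is bounded by (1).
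\end{proof}

\section{Involutions acting trivially on canonical forms}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\iota$ be the involution and $R$ its fixed curve. The anti-invariant part of $H^2(S,\mathbb{R})$ has type $(1,1)$ and is orthogonal to an ample class. So it is negative definite, and the $G$-signature formula gives $\tau\le R^2$. The components of $R$ are disjoint, so at most one of them has positive self-intersection. It suffices to show that such a component $R_0$ has $R_0^2\le32$.

Let $X$ be the minimal resolution of $S/\iota$. The blow-up of $S$ at the isolated fixed points is a double covering of $X$, branched along a smooth curve $D_0+D_1\sim2L$, where $D_0$ is the image of $R_0$. By assumption,
\[
p_g(X)>0,\qquad H^0(K_X+L)=0 .
\]
The $\mathbb{Q}$-divisor $P=D_0/2$ is nef, $P^2=R_0^2/2$, and $L\equiv P+D_1/2$. Assume that $P^2>16$.

If $\ell(P)>2$, then $\varepsilon(P)>2$ by Lemma \ref{sesh}\,(1). The Kawamata--Viehweg vanishing theorem on the blow-up of a very general point shows that $K_X+L$ is generated at that point. This is a contradiction.

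So $\ell(P)\le2$, and Lemma \ref{sesh}\,(3) gives a fibration on $X$ whose fiber $C$ satisfies $0<PC\le2$. Since $P^2>16$, there is a positive rational number $\theta<1/4$ such that $\theta P-C$ is big. Choose an effective $\mathbb{Q}$-divisor $Z\equiv\theta P-C$, and then take the fiber $C$ general. As $ZC<1/2$, the divisor $\Delta=Z+D_1/2$ has multiplicity less than one at every point of $C$. Its multiplier ideal $\mathcal{J}$ is therefore trivial near $C$.

Now $L-C-\Delta\equiv(1-\theta)P$ is nef and big, so Nadel's theorem gives $H^1(\mathcal{J}\otimes\cO_X(K_X+L-C))=0$. Hence $H^0(K_X+L)\to H^0(C,K_C+L|_C)$ is surjective. The curve $C$ has positive genus because $p_g(X)>0$, and $LC>0$. So the target is non-zero, which is again a contradiction.
\end{proof}

\section{Upper bound of the slope: degrees $4$ and $8$}
The goal of this section is the following bound.

\begin{thm}\label{up48}
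There is a constant $c_0$ such that $K^2\le8\chi+c_0$ whenever the canonical map is Galois of degree $4$ or $8$.
\end{thm}

The only case that requires more work is a sequence of type (B) with $G=\langle\alpha\rangle\simeq\ZZ/4\ZZ$ and $\xi$ faithful. We assume this in the next two lemmas. The involution $\iota=\alpha^2$ acts on $H^0(K)$ by $-1$. Let $R$ be its fixed curve and $k$ the number of its isolated fixed points. We shall obtain two incompatible estimates for $k$.

We need two inequalities of Miyaoka \cite{Mi}. The first is
\begin{equation}\label{mi1}
(K+R)^2\le3(e(S)-e(R)).
\end{equation}
For a maximal connected configuration of $m$ $(-2)$-curves with local fundamental group $\Gamma$, put $\nu=m+1-1/|\Gamma|$. The second inequality, with the sum taken over all such configurations, is
\begin{equation}\label{mi2}
\sum\nu\le e(S)-\frac{K^2}{3}=\frac43(\chi-\tau).
\end{equation}

\begin{lem}\label{klow}
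$k\ge\frac85\chi+\frac65\tau-o(\chi)$.
\end{lem}

\begin{proof}
Let $X$ be the minimal resolution of $S/\iota$, and let $r$ be its Picard number. We have $p_g(X)=0$.

We first show that $\dim H^1(X,\FF_2)=o(\chi)$. This dimension is bounded if $X$ has Kodaira dimension $0$ or $2$. If $X$ is ruled over a curve of genus $q\ge2$, then $S$ maps onto that curve, and $K^2\ge(2q-2)\mu$. If $X$ is properly elliptic with $N$ multiple fibers, then the base has genus at most one, so $\pi_1(X)$ is generated by $N+4$ elements. The canonical bundle formula gives $K^2\ge(N/2-2)\mu$. Since $\mu\to\infty$, the claim follows in all cases.

Next we apply the holomorphic Lefschetz formula to $\alpha$. The imaginary part of the Lefschetz number has absolute value at least $p_g-q(S)=\chi-1$. The table lists the components of the fixed locus of $\alpha$. For each one it gives the absolute value of the imaginary part of its contribution, and the corresponding fixed set of the involution induced by $\alpha$ on $X$.
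\[
\begin{array}{l|c|l}
\text{component} & |\mathrm{Im}| & \text{fixed set on } X\\ \hline
\text{curve of genus }\gamma & |\gamma-1|/2 & \text{a curve of genus }\gamma\\
\text{point with eigenvalues }(\pm i,-1) & 1/4 & \text{a point}\\
\text{point with eigenvalues }\pm(i,i) & 1/2 & \text{a rational curve}\\
\text{point with eigenvalues }(i,-i) & 0 & \text{two points}
\end{array}
\]
In each row, the total Betti number of the last entry is at least four times the middle entry. Smith's inequality on $X$ now gives
\begin{equation}\label{pic}
r\ge4\chi-o(\chi).
\end{equation}

The holomorphic Lefschetz and $G$-signature formulas for $\iota$ read
\[
KR=k+4\chi-8\chi(\cO_X),\qquad \tau=2(2-r+k)-R^2,
\]
where $\chi(\cO_X)=o(\chi)$. By adjunction, \eqref{mi1} is equivalent to $4(\chi-\tau)\ge-KR-2R^2$. Substituting, we get $5k\ge4r-8\chi+6\tau-o(\chi)$, and \eqref{pic} completes the proof.
\end{proof}

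\begin{lem}\label{kup}
$k\le\frac32\chi+\frac65\tau+o(\chi)$.
\end{lem}

\begin{proof}
Write $|K|=|M|+Z$, where $Z$ is the fixed part. Put $z=KZ$ and $\beta=K^2-4\deg\Sigma$. Since the sequence has type (B),
\[
\beta\le\tau+o(\chi),\qquad \beta/K^2\le1/9+o(1).
\]
Let $Z'$ be the reduced sum of the components of $Z$ of positive canonical degree. The other components of $Z$ are $(-2)$-curves. Consider the $(-2)$-curves in $Z$ that meet no other $(-2)$-curve. Let $N'$ be the sum of those that meet $Z'$, and $N''$ the sum of the others. Let $a'$ and $a''$ be their numbers of components.

The $k$ isolated fixed points are base points of $|K|$, because $\iota$ has determinant $1$ there. We count them in three groups.

(i) Let $k_0$ be the number of those outside $Z$. They are base points of $|M|$, so $M^2\ge4\deg\Sigma+k_0$. Each component $C$ of $N''$ satisfies $MC=-ZC\ge2$. The Hodge index theorem for $M+N''$ gives $M^2+2a''\le(K^2-z)^2/K^2$. Hence
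\begin{equation}\label{b1}
k_0+2a''+z\left(2-\frac{z}{K^2}\right)\le\beta .
\end{equation}
As $0\le z\le K^2$, this first gives $z\le\beta$, and then $z/K^2\le1/17+o(1)$.

(ii) By Smith's inequality, the number $k_1$ of those on $Z'$ is at most $b_0+b_1+b_2$, where $b_j=b_j(Z')$. We have $b_0\le b_2\le z$ and $b_1\le2h^1(\cO_{Z'})=2b_0+KZ'+Z'^2$. So $k_1\le5z+Z'^2$. The Hodge index theorem for $Z'+N'/2$ gives $Z'^2+a'/2\le z^2/K^2$. Since $86/33<27/10$, for large $\chi$ we obtain
\begin{equation}\label{b2}
k_1+\frac{a'}{2}\le z\left(5+\frac{z}{K^2}\right)\le\frac{27}{10}\,z\left(2-\frac{z}{K^2}\right).
\end{equation}

(iii) The remaining $k_2$ points lie on $(-2)$-curves in $Z$. By Smith's inequality, a configuration of $m$ $(-2)$-curves contains at most $m+1$ of them. We have $m+1\le9\nu/8$ for $m\ge2$, and $m+1\le9\nu/8+1/2$ for $m=1$. So \eqref{mi2} gives
\begin{equation}\label{b3}
k_2\le\frac32(\chi-\tau)+\frac{a'+a''}{2}.
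\end{equation}

Inequalities \eqref{b1}, \eqref{b2} and \eqref{b3} together give $k\le\frac{27}{10}\beta+\frac32(\chi-\tau)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{up48}]
If the theorem fails, there is an unbounded sequence with $\tau\to\infty$ and with fixed $G$ and $\xi$. By Theorem \ref{main3}, the kernel of $\xi$ contains no involution. So $G$ is cyclic and $\xi$ is faithful. Type (A) is excluded by Lemma \ref{iso}\,(2) and \eqref{index}. Type (B) requires $d=4$, and then Lemmas \ref{klow} and \ref{kup} contradict each other.
\end{proof}

\begin{exa}[Degree $4$]\label{ex4}
Fix an integer $h\ge1$, an even integer $m\ge6$ and an integer $0\le k\le m$. Choose coprime polynomials $a(t),b(t)$ of degree $2m$ whose zeros are simple or quadruple, with $k$ quadruple zeros in total. Let $x\colon D\to\PP^1$ be a double covering of genus $h$, branched at $0$, $\infty$ and $2h$ general points. On $D\times\PP^1$, consider the curve
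\[
a(t)x^2+b(t)=0,
\]
a member of $|2L|$ with $L=x^*\cO(1)\boxtimes\cO(m)$. Its only singularities are $k$ ordinary quadruple points. They lie on the curves $\Gamma_0=\{x=0\}$ and $\Gamma_\infty=\{x=\infty\}$, with at most $m/2$ on each.

Let $S$ be the canonical resolution of the associated double covering. Let $E$ be the exceptional divisor of the blow-up of the $k$ points. Then $K$ is the pull-back of $K_{D\times\PP^1}+L-E$. Numerically, this class is the sum of a nef class and the proper transforms of $\Gamma_0$ and $\Gamma_\infty$. Its degree on each of these two curves is at least $m/2-2$. So $S$ is minimal, and
\[
K^2=8h(m-2)-2k,\qquad \chi=(h+1)(m-2)+2-k .
\]

The canonical forms correspond to the polynomials in $(x,t)$ of bidegree $(h,m-2)$ that vanish at the $k$ points. Let $a_0,b_0$ be the reduced polynomials vanishing at the quadruple zeros of $a,b$. Then $b_0$, $tb_0$ and $xa_0$ are among these polynomials. Hence $\CC(\Sigma)=\CC(x,t)$, and the canonical map is Galois with group $(\ZZ/2\ZZ)^2$.

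Let $m\to\infty$ and $k/m\to s\in[0,1]$. The limits $(8h-2s)/(h+1-s)$ fill the interval
\[
\left[8-\frac{8}{h+1},\ 8-\frac2h\right].
\]
These intervals cover $[4,8)$, because $8/(h+2)\ge2/h$. Since $\LG_4$ is closed, it contains $[4,8]$.
\end{exa}

\begin{exa}[Degree $8$, cf.\ \cite{Be}]\label{ex8}
Let $F$ be the curve of genus $5$ defined by $y_j^2=q_j(x)$, $j=1,2,3$, for general quadratic polynomials $q_j$. The involution changing all three signs is free. Let $D$ be a hyperelliptic curve $w^2=p(t)$. Let $S$ be the quotient of $F\times D$ by the product of this involution and the hyperelliptic one. Then $K^2=8\chi$, and $H^0(K)$ is spanned by the forms $x^at^b\,dx\wedge dt/(y_1y_2y_3w)$ with $0\le a\le1$ and $0\le b<g(D)$. So the canonical map is Galois with group $(\ZZ/2\ZZ)^3$, and $8\in\LG_8$.
\end{exa}

\section{Upper bound of the slope: degrees $5$, $6$ and $7$}

\begin{thm}\label{up6}
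$(1)$ There is no unbounded sequence with Galois canonical maps of degree $5$ or $7$.

\noindent $(2)$ There is a constant $c_1$ such that $K^2\le\frac{69}{8}\chi+c_1$ whenever the canonical map is Galois of degree $6$.
\end{thm}

We prepare some formulas for the proof of (2). Suppose that $G$ acts on the fibers $F$ of $f$, and that $F\to F/G\simeq\PP^1$ has $n$ branch points. After a base change, this covering extends to a family of admissible $G$-coverings of stable $n$-pointed rational curves. In what follows, nodes are counted with multiplicity, and all numbers are divided by the degree of the base change.

Let $\psi_i$ be the degree of the cotangent class at the $i$-th marked point, and put $\psi=\sum\psi_i$. Let $\Delta_j$ be the number of nodes that separate $j\le n/2$ marked points from the others. Let $\delta_e$ be the number of nodes whose local monodromy has order $e$. A Galois admissible covering has no rational tails, so
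\begin{equation}\label{psi}
\delta=\sum_e\frac{|G|}{e^2}\,\delta_e,\qquad \psi=\sum_{j\ge2}\frac{j(n-j)}{n-1}\,\Delta_j .
\end{equation}
The second equality is the standard relation on $\overline{M}_{0,n}$.

For a subgroup $N\subset G$ and $\gamma\in G$, put $c_N(\gamma)=\sum(m-1/m)$, where $m$ runs over the cycle lengths of $\gamma$ on $G/N$. Then the family $F/N$ satisfies (cf.\ \cite{KKZ})
\begin{equation}\label{hur}
12\lambda(F/N)=\sum_ic_N(\gamma_i)\psi_i-\sum_xc_N(\gamma_x),
\end{equation}
where $\gamma_i$ and $\gamma_x$ are the local monodromies at the marked points and the nodes. To see this, apply Mumford's relation $12\lambda=\kappa^{\log}-\psi+\delta$ to the pointed families $F/N$ and $F/G$. The class $\kappa^{\log}$ is multiplied by $[G:N]$. A marked point or node with ramification index $m$ contributes $1/m$ times the one below it.

In the next two lemmas we consider a sequence of type (A) in the above situation, with $d=6$ and $\xi$ of order two. Put $D=F/\ker\xi$. Since $\Sigma$ is a surface, $D$ has genus at least two, and so $n\ge6$. By Lemma \ref{iso}\,(1),
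\begin{equation}\label{lamD}
\lambda=\lambda(D)+O(1),\qquad \lambda(C)=O(1),
\end{equation}
where $C$ is the quotient of $F$ by an involution in $G$.

\begin{lem}\label{z6}
If $G$ is cyclic, then $\lambda=O(1)$.
\end{lem}

\begin{proof}
Write $c_F,c_D,c_C$ for the functions $c_N$ belonging to $F,D,C$. On elements of order $2,3,6$ their values are
\[
c_F=\left(\tfrac92,\tfrac{16}3,\tfrac{35}6\right),\qquad c_D=\left(\tfrac32,0,\tfrac32\right),\qquad c_C=\left(0,\tfrac83,\tfrac83\right).
\]
Hence $\frac32c_F-\frac12c_D-\frac34c_C=6$ on $G\setminus\{1\}$. Since $n\ge6$, \eqref{psi} gives $\sum_e\delta_e\le\frac58\psi$. By \eqref{hur} and \eqref{lamD},
\[
12\lambda+O(1)=6(\psi-\delta_2-\delta_3-\delta_6)\ge\tfrac94\psi .
\]
But \eqref{hur} for $D$ gives $12\lambda\le\frac32\psi+O(1)$. So $\psi$ and $\lambda$ are bounded.
\end{proof}

\begin{lem}\label{s3}
If $G=\mathfrak{S}_3$, then $\delta\ge\frac{27}{8}\lambda-O(1)$.
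\end{lem}

\begin{proof}
Suppose that the triple covering $C\to\PP^1$ has $n_2$ simple and $n_3$ total ramification points. Then $n_2\ge6$, and $C$ has genus $c=n_2/2+n_3-2$.

(i) Assume that $(n_2,n_3)=(6,0)$ or $(8,0)$. A node has monodromy of order two exactly when it separates an odd number of marked points. So $\delta_2=\Delta_3$. Formula \eqref{hur} reads
\[
8\lambda(D)=\psi-\delta_2,\qquad \lambda(C)=\lambda(D)-\tfrac29\delta_3 .
\]
By \eqref{lamD} and \eqref{psi},
\begin{equation}\label{del}
\delta_3=\tfrac92\lambda+O(1),\qquad \delta=3\lambda+6\delta_1+\tfrac32\delta_2+O(1).
\end{equation}

If $n_2=6$, then \eqref{psi} gives $10\lambda(D)=2\Delta_2+\Delta_3$. Hence $\lambda=2\delta_1+\delta_2+O(1)$, and $\delta\ge\frac92\lambda-O(1)$.

If $n_2=8$, then $14\lambda(D)=3\Delta_2+2\Delta_3+4\Delta_4$. A node counted in both $\Delta_4$ and $\delta_3$ lies under a node that divides $C$ into two curves of arithmetic genus one. The number of such nodes is at most $3\delta(C)\le36\lambda(C)=O(1)$. Thus $14\lambda\le3\delta_3+4\delta_1+2\delta_2+O(1)$, that is, $\lambda\le8\delta_1+4\delta_2+O(1)$. By \eqref{del}, $\delta\ge3\lambda+\frac38\lambda-O(1)$.

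(ii) In the other cases $c\ge2$, and we show that $\lambda=O(1)$. The curve $F$ is determined by $C$ and its base point free pencil of degree three. If $c\ge4$, there are at most two such pencils. If $c=3$, the pencil is $|K_C-x|$ for a unique point $x$. If $c=2$, then $n_3=1$ and the pencil is $|3x|$, where $x$ is the total ramification point. So the Hurwitz space of our coverings maps quasi-finitely to $M_c$ or to $M_{c,1}$. In the last two cases $x$ is defined over $\CC(B)$.

By Lemma \ref{iso}\,(1), $B$ has genus at most one, and the relatively minimal fibration with fiber $C$ has Hodge bundle of degree at most $c$. It therefore has at most $12c$ singular fibers. Adding a level structure, we obtain a stable family over a curve of bounded genus, with boundedly many singular fibers. By the boundedness theorem for such families and their sections \cite{Ar,Sz}, the map from $B$ to $\overline{M}_c$ or $\overline{M}_{c,1}$ has bounded degree.

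Finally, a quasi-finite morphism pulls back an ample class to a class that is big on a compactification of every subvariety. By Kodaira's lemma and noetherian induction, the map from $B$ to a compactification of the Hurwitz space also has bounded degree. Hence $\lambda=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{up6}]
By Lemma \ref{dich}, it suffices to consider sequences of type (A), with $G$ and $\xi$ fixed. By \eqref{negK}, $p_g(\Sigma')=0$, so $\xi\ne1$.

(1) The characters $\xi^2$ and $\xi^{-2}$ differ from $\xi$. So $\cE_{\xi^2}$ and $\cE_{\xi^{-2}}$ have bounded degree. The numbers $a_{p,j}$ in \eqref{par} have bounded denominators, because the monodromy acts on a lattice of bounded rank. Hence $\VV_{\xi^2}$ has non-unipotent monodromy at only $O(1)$ points. The same holds for its Galois conjugate $\VV_\xi$. By \eqref{par} and Lemma \ref{iso}\,(2), $\deg\cE_\xi=O(1)$.

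Since $\VV_{\xi^2}\ne0$, Lemma \ref{iso}\,(1) shows that $B'$ has genus at most one. As $\cE_\xi$ is nef, $p_g=h^0(\cE_\xi\otimes K_{B'})$ is bounded, a contradiction.

(2) We must show that $\tau\le\frac58\chi+O(1)$. By Lemma \ref{iso}\,(2) and \eqref{index}, we may assume that $\xi$ has order two and that $G$ acts trivially on $B$. Choose $\Sigma'$ so that it maps to $B$, with fiber $F'=F/G$. If $F'$ had positive genus, then $K_{\Sigma'}+2F'$ would be pseudo-effective. Since $HF'\le2g-2$, this would contradict \eqref{negK}. So $F/G\simeq\PP^1$. Lemmas \ref{z6} and \ref{s3}, together with \eqref{index}, give
\[
\tau\le4\lambda-\delta\le\tfrac58\lambda+O(1)\le\tfrac58\chi+O(1).\qedhere
\]
\end{proof}

We now show that the constant $69/8$ is attained. The fibers are Galois closures of triple coverings $C\to\PP^1$ with $C$ of genus two; families of dihedral coverings of this kind were studied by Albano and Pirola \cite{AP}. The curve $C$ is the one in Hermite's classical reduction of hyperelliptic integrals by cubic substitutions. Fibers of sums of coverings of an elliptic curve, such as the surface $X$ below, appear in \cite{DPS}.

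\begin{prop}\label{pos}
We have $69/8\in\LG_6$.
\end{prop}

\begin{proof}
\emph{Step 1: a curve of genus two.} Over $\Bbbk=\CC(t)$, consider
\begin{gather*}
C\colon\ y^2=(x^2-4t)(x^3-3tx+1),\\
E'\colon\ z^2=(s^2-4t^3)(s+1),\qquad E''\colon\ v^2=u^3-27tu-27 .
\end{gather*}
Let $w$ be the point at infinity of $C$. There are triple coverings $\pi\colon C\to E'$ and $C\to E''$, given by
\[
s=x^3-3tx,\quad z=(x^2-t)y,\qquad u=\frac{x^3+4}{x^2-4t},\quad v=\frac{(x^3-12tx-8)y}{(x^2-4t)^2}.
\]
We have $ds/z=3\,dx/y$ and $du/v=x\,dx/y$. So $\pi$ is totally ramified at $w$ and unramified elsewhere. The kernel $E$ of $\pi_*\colon J(C)\to E'$ is therefore an elliptic curve, and it is isogenous to $E''$ over $\Bbbk$.

The rational elliptic surface $E''$ has three fibers of type $\mathrm{I}_1$ and one of type $\mathrm{III}^*$. So it is non-isotrivial, and its Mordell--Weil rank is one by the Shioda--Tate formula. Fix $e_0\in E(\Bbbk)$ of infinite order.

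\emph{Step 2: a stable family over $E$.} Take $\pi(w)$ as the origin of $E'$, and put
\[
X=\{(x_1,x_2,x_3)\in C^3\mid\pi(x_1)+\pi(x_2)+\pi(x_3)=0\}.
\]
This is a fiber of a map $C^3\to E'$ whose only critical point is $o=(w,w,w)$. In suitable local coordinates $z_i$ at $w$, the equation of $X$ at $o$ is $z_1^3+z_2^3+z_3^3=0$.

Let $K_i$ be the pull-back of $K_C$ from the $i$-th factor. On a smooth fiber of $C^3\to E'$ we have $K_iK_j=12$ for $i\ne j$. Such a fiber has $K^2=72$, $c_2=36$ and $\chi=9$. The singularity $o$ is a cone over a smooth plane cubic. So the blow-up $\widetilde X$ of $X$ at $o$ is smooth, with
\[
K_{\widetilde X}^2=69,\qquad \chi(\cO_{\widetilde X})=8 .
\]

The class of $x_1+x_2+x_3-3w$ defines a map $X\to E$. Its fiber $F_e$ over $e$ consists of the ordered divisors in $|3w+e|$. This pencil has a base point $p$ only if $e=[p-w]$. Then $\pi(p)=0$, so $p=w$ and $e=0$.

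For $e\ne0$, the curve $F_e$ is smooth except for one node over each total ramification point of the pencil, and it has no rational component. A total ramification point $p$ satisfies $3\pi(p)=0$. So for all but finitely many $e$, the curve $F_e$ is smooth of genus $7$, and it is the Galois closure of $C\to\PP^1$.

The fiber $F_0$ consists of the three copies $\{x_i=w\}$ of $C$, which meet only at $o$. Since $x\,dx/y$ does not vanish at $w$, a local coordinate on $E$ has linear part $z_1+z_2+z_3$ at $o$. So the fiber of $\widetilde X$ over $0$ is the reduced exceptional elliptic curve, with the three copies of $C$ attached transversally at distinct points. Thus $\widetilde X\to E$ is a stable family of genus $7$, with $\kappa=69$ and $\lambda=8$.

\emph{Step 3: the surfaces.} For large $n$, let $f_n\colon S_n\to\PP^1$ be the relatively minimal model of the curve $F_{ne_0}$ over $\Bbbk$. Its modular invariants $\kappa(f_n)$ and $\lambda(f_n)$ are the values at $ne_0$ of Weil heights on $E$, attached to divisor classes of degrees $69$ and $8$. Hence
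\[
\kappa(f_n)=69An^2+O(n),\qquad \lambda(f_n)=8An^2+O(n),
\]
where $A>0$ is the suitably normalized canonical height of $e_0$.

The curve $E$ and the stable family over it spread out over a Zariski open subset of $\PP^1$. Every $f_n$ is semistable over this fixed open set. By \eqref{tan},
\[
K_{S_n}^2=69An^2+O(n),\qquad \chi(\cO_{S_n})=8An^2+O(n).
\]
So $S_n$ is of general type for large $n$. By Lemma \ref{sesh}\,(3), the fibration descends to the minimal model of $S_n$. Therefore $S_n$ is itself minimal.

The group $\mathfrak{S}_3$ acts on $S_n$. The quotient by a transposition is birational to the complex surface defined by the equation of $C$. That surface is rational, since the equation is a conic in $(y,t)$ over $\CC(x)$. Hence $\mathfrak{S}_3$ acts on $H^0(K)$ by the sign character, and the canonical map factors through $S_n/\mathfrak{S}_3$.

For large $\chi$, a canonical pencil is a fibration of genus at most $5$ \cite[\S2]{Be}. By Lemma \ref{sesh}\,(3) it would coincide with $f_n$, which has genus $7$. So the canonical image is a surface. The canonical degree is a multiple of $6$ and at most $8$, so it equals $6$.
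\end{proof}

\begin{exa}[An interval in degree $6$]\label{ex6}
Let $\Gamma$ be a smooth plane cubic with a flex as origin, and let $l$ be a line through three distinct flexes $p_1,p_2,p_3$. The abelian surface $Y=\{x_1+x_2+x_3=0\}\subset\Gamma^3$ is an $\mathfrak{S}_3$-covering of the dual plane. Send a collinear triple to the point where its line meets $l$. This defines a pencil of genus $4$ on $Y$ with six simple base points. After blowing them up, we get a fibration over $l$ with $K_f^2=18$ and $\chi_f=3$. Its fiber over $p_j$ consists of the three elliptic curves $\{x_i=p_j\}$, which form an ordinary triple point.

Let $\PP^1\to l$ be a covering of degree $n$ that is unramified over the critical values of this fibration, except for $s$ points of ramification index three over the $p_j$. Such a covering exists for $s=m^2-1$ and $n\ge m^2$ whenever $m\equiv1\pmod 3$. Indeed, start from the Latt\`es map of type $(3,3,3)$ and degree $m^2$, and attach each additional sheet by a pair of simple branch points.

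The base change has exactly $s$ singular points, each a cone over a smooth cubic. Its resolution $S$ has
\[
K^2=18n-3s-24,\qquad \chi=3n-s-3,
\]
and it is minimal for large $n$, as in Proposition \ref{pos}. The quotient of $S$ by a transposition is birational to $\Gamma\times\PP^1$. So $\mathfrak{S}_3$ acts on $H^0(K)$ by the sign character.

The minimal model $T$ of $S/\mathfrak{A}_3$ has the same $p_g$ as $S$, and $K_T^2\le K^2/3<3p_g-6$ for large $n$. By \cite[\S5]{Be}, its canonical image is a surface. Hence the canonical map of $S$ is Galois of degree $6$. Letting $s/n\to\theta\in[0,1]$, we obtain the limits $(18-3\theta)/(3-\theta)$, which fill $[6,15/2]$.
\end{exa}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Recall that $\LG_d\subset[d,9]$. Theorem \ref{main1} follows from Theorems \ref{up48} and \ref{up6}\,(1) and Examples \ref{ex4} and \ref{ex8}. Theorem \ref{main2} follows from Theorem \ref{up6}\,(2), Proposition \ref{pos} and Example \ref{ex6}.
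\end{proof}

\end{document}
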